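\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage{a4wide}
\DeclareMathOperator{\supp}{supp}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IN}{\mathbb{N}}
\newcommand{\IX}{\mathbb{X}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\IE}{\mathbb{E}}
\newcommand{\WW}{\mathscr{W}}
\newcommand{\dom}{\mathrm{Dom}}
\newcommand{\ran}{\mathrm{Ran}}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Notation}[Theorem]{Notation}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}
\title[Kac regular sets: an elementary approach]{Kac regular sets and Sobolev spaces of sections:\\ an elementary approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Omega$ be an open subset of a Riemannian manifold $M$ and let $\nabla^\dagger\nabla+V$ be a covariant Schr\"odinger operator with a Kato decomposable potential. Bei and G\"uneysu showed that, if $\Omega$ is Kac regular, then a section in the form domain satisfies Dirichlet boundary conditions on $\Omega$ as soon as it vanishes almost everywhere outside $\Omega$. They also showed that locally Lipschitz regular sets are Kac regular. We give a short proof of their full theorem. One explicit smooth cut-off deals at once with the bundle, the potential and the noncompactness of $M$, and replaces both covariant Feynman-Kac formulae and the theory of dominated semigroups. The proof also yields the Kac regularity of every open set with a locally continuous boundary.
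\end{abstract}

\maketitle

\section{Introduction}

An open subset $\Omega$ of a Riemannian manifold $M$ can be well behaved in several ways, three of which concern us here:\vspace{1mm}

(A) \emph{For every covariant Schr\"odinger operator $\nabla^\dagger\nabla+V$ with $V$ Kato decomposable, each section in the form domain over $M$ that vanishes a.e.\ outside $\Omega$ lies in the Dirichlet form domain over $\Omega$.}\vspace{1mm}

(B) \emph{For every such operator, the semigroups of $\nabla^\dagger\nabla+V+n1_{M\setminus\Omega}$ converge strongly to the Dirichlet semigroup on $\Omega$ as $n\to\infty$.}\vspace{1mm}

(C) \emph{$\Omega$ is Kac regular: Brownian motion started in $\Omega$ begins to spend positive time outside $\Omega$ at the moment it first leaves $\Omega$.}\vspace{2mm}

The main theorem of F.~Bei and B.~G\"uneysu \cite[Theorem 2.15]{BG} says that
\begin{itemize}
\item[(i)] (C) implies (A) and (B),
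\item[(ii)] every locally Lipschitz regular $\Omega$ satisfies (C).
\end{itemize}

Property (C) goes back to D.~Stroock \cite{stroock}, and the case of $-\Delta$ in $\IR^m$ is due to I.W.~Herbst and Z.X.~Zhao \cite{HZ}. In \cite{BG}, (i) is obtained from two covariant Feynman-Kac formulae, which involve stochastic parallel transport and successive approximations of $\Omega$ and $V$. The proof of (ii) there combines a trace theorem with a convergence result for penetration times along an exhaustion of $\Omega$.

The work closest to ours is that of M.~Wirth \cite{wirth}, who saw that (A) follows analytically from its special case for $-\Delta$, by passing from a section $f$ to the function $|f|$. His argument uses the domination of the covariant semigroup by the scalar one, the characterization of domination in terms of forms, a theorem of Lenz, Schmidt and Wirth \cite{LSW} on the transfer of cores, and a final approximation by smooth sections. In its arXiv version, to which these comments refer, it is stated for $V\geq0$. It starts from the analytic counterpart of (C), and does not address (ii).

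We also pass to $|f|$, but we return to $f$ by a formula. If smooth compactly supported sections $\psi_n$ approximate $f$ on $M$, and smooth real functions $\varphi_n$ supported in $\Omega$ approximate $|f|$, then the sections
$$
\frac{2\varphi_n^2}{\varphi_n^2+|\psi_n|^2+1/n}\,\psi_n
$$
are smooth, have compact support in $\Omega$ and tend to $f$. The quotient rule shows that their energies are bounded, and this suffices. Since the $\varphi_n$ need not have compact support, the same formula removes the exhaustion from the proof of (ii). From probability we use only the scalar Feynman-Kac formula for bounded potentials and the Markov property at a fixed time. No result of \cite{BG} or \cite{wirth} is used.

\section{Main result}

Throughout, $M$ is a smooth connected Riemannian $m$-manifold without boundary, with volume measure $\mu$ and minimal heat kernel $p(t,x,y)$, and $\Omega\subset M$ is open. No completeness of any kind is assumed. We write $|\cdot|$ for fiberwise norms and $\|\cdot\|$ for $L^2$-norms. Closures and supports are taken in $M$. Functions and sections on $\Omega$ are extended by zero, and $P_\Omega$ denotes multiplication by $1_\Omega$. A Borel function $w$ belongs to the Kato class $\mathcal K(M)$ if
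$$
\lim_{t\to0+}\sup_{x\in M}\int_0^t\!\!\int p(s,x,y)|w(y)|\,d\mu(y)\,ds=0 .
$$

\begin{Definition}
A \emph{Kato-Schr\"odinger bundle} $(E,\nabla,V)\to M$ consists of a smooth complex metric vector bundle $E$ of finite rank, a smooth metric covariant derivative $\nabla$ on $E$, and a potential $V=V_+-V_-$. Here $V_\pm$ are pointwise self-adjoint and nonnegative Borel sections of $\mathrm{End}(E)$ with $|V_+|\in L^1_{\mathrm{loc}}(M)$ and $|V_-|\in\mathcal K(M)$.
\end{Definition}

\begin{Notation}
For such a bundle, the quadratic form
$$
Q(\psi):=\int\big(|\nabla\psi|^2+(V\psi,\psi)\big)\,d\mu,\qquad \psi\in\Gamma_{C_c^\infty}(M,E),
$$
is semibounded from below and closable (the reason is recalled in Section \ref{seclemma}). We keep the letter $Q$ for its closure, whose domain $\WW(M)$ is a Hilbert space under the form norm. Put
\begin{align*}
\WW(\Omega)&:=\text{the closure of $\Gamma_{C_c^\infty}(\Omega,E)$ in $\WW(M)$},\\
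\widetilde\WW(\Omega)&:=\{f\in\WW(M): f=0\text{ a.e.\ in }M\setminus\Omega\}.
\end{align*}
The first space is called $\Gamma_{W^{1,2}_0}(\Omega,E;\nabla,V)$ in \cite{BG}. Both spaces are closed in $\WW(M)$ and dense in $\Gamma_{L^2}(\Omega,E)$, and $\WW(\Omega)\subset\widetilde\WW(\Omega)$. The restrictions of $Q$ to them define self-adjoint operators $H_\Omega(\nabla,V)$ and $\widetilde H_\Omega(\nabla,V)$ in $\Gamma_{L^2}(\Omega,E)$. These operators coincide exactly when the two spaces do. For the trivial line bundle with $\nabla=d$ and $V=0$ we write $W^{1,2}_0(\Omega)$, $\widetilde W^{1,2}_0(\Omega)$, $H_\Omega$ and $\widetilde H_\Omega$.
\end{Notation}

Our basic tool requires no regularity of $\Omega$:

\begin{Lemma}\label{key}
Let $(E,\nabla,V)\to M$ be a Kato-Schr\"odinger bundle and let $f\in\WW(M)$.\\
\emph{a)} One has $|f|\in W^{1,2}_0(M)$.\\
\emph{b)} Suppose there are real-valued $\varphi_n\in C^\infty(M)$, not necessarily of compact support, with
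$$
\supp\varphi_n\subset\Omega,\qquad \big\|\varphi_n-|f|\big\|\to0,\qquad \sup_n\|d\varphi_n\|<\infty .
$$
Then $f\in\WW(\Omega)$. In particular, $|f|\in W^{1,2}_0(\Omega)$ implies $f\in\WW(\Omega)$.
\end{Lemma}

Let $\hat M$ be the one-point compactification of $M$, with $\hat M=M$ if $M$ is compact, and let $\IX$ be the coordinate process on the space of continuous paths $[0,\infty)\to\hat M$. We denote by $\IP^x$ the law of Brownian motion with transition density $p$ and starting point $x\in M$, and by $\IE^x$ the corresponding expectation. The first exit time and the first penetration time are
$$
\alpha_\Omega:=\inf\{t>0:\IX_t\notin\Omega\},\qquad
\beta_\Omega:=\inf\Big\{t>0:\int_0^t1_{\hat M\setminus\Omega}(\IX_s)\,ds>0\Big\},
$$
where $\inf\emptyset=\infty$. Thus $\alpha_M$ is the explosion time, and
$$
\alpha_\Omega\leq\gamma_\Omega:=\min(\beta_\Omega,\alpha_M).
$$

\begin{Definition}
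$\Omega$ is \emph{Kac regular} if $\IP^x\{\alpha_\Omega=\gamma_\Omega\}=1$ for every $x\in\Omega$.
\end{Definition}

Brownian motion enters only through the following scalar statement from \cite{HZ,BG}, which we reprove in Section \ref{secproofs}:

\begin{Proposition}\label{scalar}
$\Omega$ is Kac regular if and only if $W^{1,2}_0(\Omega)=\widetilde W^{1,2}_0(\Omega)$.
\end{Proposition}

We turn to conditions on the boundary. An open subset of $\IR^m$ is called Lipschitz if, near each of its boundary points, a bi-Lipschitz change of coordinates turns it into the half-space $\{y_m>0\}$. Writing $y=(y',y_m)$, this includes the sets which are locally epigraphs $\{y_m>h(y')\}$ of Lipschitz functions, by means of $y\mapsto(y',y_m-h(y'))$. The first two notions below are those of \cite{BG}.

\begin{Definition}
a) $\Omega$ has a \emph{locally Lipschitz boundary} if each point of $\partial\Omega$ has an open neighborhood $U$, relatively compact in the domain of a smooth chart, such that this chart maps $U\cap\Omega$ onto a bounded Lipschitz open set.\\
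b) $\Omega$ is \emph{locally Lipschitz regular} if $\overline\Omega$ is covered by open sets $\Upsilon_n\subset M$, $n\in\IN$, such that each $\Omega\cap\Upsilon_n$ is relatively compact in $M$ and has a locally Lipschitz boundary.\\
c) $\Omega$ has a \emph{locally continuous boundary} if each point of $\partial\Omega$ has an open neighborhood $U$ for which there are a locally bi-Lipschitz homeomorphism $\kappa$ from $U$ onto an open subset of $\IR^m$ and a continuous $h:\IR^{m-1}\to\IR$ with
\begin{align}\label{chart}
\kappa(\Omega\cap U)=\{y\in\kappa(U): y_m>h(y')\}.
\end{align}
\end{Definition}

Clearly a) implies c), with $h=0$. So does b): a point of $\partial\Omega$ lies in some $\Upsilon_n$, and near this point $\Omega$ coincides with $\Omega\cap\Upsilon_n$, which satisfies a). We can now state the theorem of Bei and G\"uneysu, with a weaker hypothesis in its second part.

\begin{Theorem}\label{main}
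\emph{a)} Suppose that $\Omega$ is Kac regular. Then every Kato-Schr\"odinger bundle $(E,\nabla,V)\to M$ satisfies
\begin{align}\label{spaces}
\WW(\Omega)=\{f\in\WW(M): f=0\text{ a.e.\ in }M\setminus\Omega\},
\end{align}
and for all $t>0$ one has, strongly in $\Gamma_{L^2}(M,E)$,
\begin{align}\label{semigroups}
\lim_{n\to\infty}\exp\big(-tH_M(\nabla,V+n1_{M\setminus\Omega})\big)=\exp\big(-tH_\Omega(\nabla,V)\big)P_\Omega .
\end{align}
\emph{b)} Suppose that $\Omega$ is locally Lipschitz regular or, more generally, has a locally continuous boundary. Then $\Omega$ is Kac regular.
\end{Theorem}

\begin{Remark}
1. We have corrected two slips in \cite{BG}. There, (\ref{semigroups}) is stated for $t\geq0$, but at $t=0$ it reads $1=P_\Omega$, which fails unless $\mu(M\setminus\Omega)=0$. Also, the definition of $\mathcal K(M)$ is printed there without the time integral. The printed condition implies the standard one used here.\\
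2. It is conjectured in \cite{BG} that a locally Lipschitz boundary implies local Lipschitz regularity. We do not decide this, but by part b) such sets are Kac regular in any case.
\end{Remark}

\begin{Remark}
Lemma \ref{key} is an ideal property of the kind familiar from domination theory \cite{ouhabaz,LSW,wirth}. Our contribution is its direct proof and its use in both parts of the theorem. The other devices are known. The regularized modulus in Section \ref{seclemma} comes from the proof of Kato's inequality \cite{kato}, and the use of the Banach-Saks theorem is routine for Dirichlet forms (see also \cite{LSW}). Proposition \ref{scalar} is proved by penalization, as in \cite{HZ,BG}; we shorten the argument of \cite{BG} by working with resolvents and avoiding harmonic functions. Part b) uses the classical inward translation \cite{adams} and the summation trick of Meyers and Serrin \cite{MS}. For $M=\IR^m$, Kac regularity under the segment property is already in \cite{HZ}.
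\end{Remark}

\section{Proof of Lemma \ref{key}}\label{seclemma}

We begin with two standard observations. Let $\psi\in\Gamma_{C_c^\infty}(M,E)$ and $\varepsilon>0$. As $\nabla$ is metric, we have $\big|d|\psi|^2\big|\leq2|\psi||\nabla\psi|$. Hence the nonnegative function $|\psi|_\varepsilon:=(|\psi|^2+\varepsilon^2)^{1/2}-\varepsilon$ satisfies
\begin{align}\label{modulus}
|\psi|_\varepsilon\in C_c^\infty(M),\qquad |\psi|-\varepsilon\leq|\psi|_\varepsilon\leq|\psi|,\qquad \big|d|\psi|_\varepsilon\big|\leq|\nabla\psi| .
\end{align}
Applying Theorem \ref{formbound} to $w=|V_-|$ and $u=|\psi|_\varepsilon$, and letting $\varepsilon\to0$, gives
$$
\int(V_-\psi,\psi)\,d\mu\leq\tfrac12\|\nabla\psi\|^2+C\|\psi\|^2 .
$$
So on $\Gamma_{C_c^\infty}(M,E)$ the form $Q$ is semibounded, and its form norm is equivalent to
$$
N(\psi):=\Big(\|\psi\|^2+\|\nabla\psi\|^2+\int(V_+\psi,\psi)\,d\mu\Big)^{1/2}.
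$$
As $N^2$ is a sum of nonnegative closable forms, this also explains why $Q$ is closable.

The second observation is that, for every open $U\subset M$,
\begin{align}\label{closure}
f_n\in\Gamma_{C_c^\infty}(U,E),\quad \sup_nN(f_n)<\infty,\quad f_n\to f\text{ a.e.}\qquad\Longrightarrow\qquad f\in\WW(U).
\end{align}
Indeed, by the Banach-Saks theorem the Ces\`aro means of a subsequence converge in the Hilbert space $\WW(U)$, and hence in $L^2$. They also converge a.e.\ to $f$, so their limit is $f$.

\begin{proof}[Proof of Lemma \ref{key}]
Choose $\psi_n\in\Gamma_{C_c^\infty}(M,E)$ converging to $f$ in $\WW(M)$ and a.e. Then $\sup_nN(\psi_n)<\infty$.

a) By (\ref{modulus}), the functions $|\psi_n|_{1/n}\in C_c^\infty(M)$ are bounded in $W^{1,2}_0(M)$ and converge a.e.\ to $|f|$. The scalar case of (\ref{closure}) gives the claim.

b) Passing to a subsequence, we may assume that $\varphi_n\to|f|$ a.e. Set
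$$
D_n:=\varphi_n^2+|\psi_n|^2+1/n,\qquad \theta_n:=\varphi_n^2/D_n\in C^\infty(M),
$$
so that $0\leq\theta_n\leq1$. The smooth section $\theta_n\psi_n$ is supported in $\supp\varphi_n\cap\supp\psi_n$, a compact subset of $\Omega$. Moreover $\theta_n\psi_n\to f/2$ a.e., because $\theta_n\to1/2$ a.e.\ on $\{f\neq0\}$, while $\psi_n\to0$ a.e.\ on $\{f=0\}$. The quotient rule gives
$$
d\theta_n=\frac{2(1-\theta_n)\varphi_n\,d\varphi_n-\theta_n\,d|\psi_n|^2}{D_n},
$$
and therefore
$$
|\psi_n||d\theta_n|\leq\frac{2|\varphi_n||\psi_n|}{D_n}|d\varphi_n|+\frac{2|\psi_n|^2}{D_n}|\nabla\psi_n|\leq|d\varphi_n|+2|\nabla\psi_n| .
$$
Thus $|\nabla(\theta_n\psi_n)|\leq|d\varphi_n|+3|\nabla\psi_n|$. Multiplication by the scalar $\theta_n$ does not increase the other two terms in $N$, so
$$
N(\theta_n\psi_n)\leq\|d\varphi_n\|+3N(\psi_n).
$$
The right-hand side is bounded, and (\ref{closure}) yields $f/2\in\WW(\Omega)$.

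If $|f|\in W^{1,2}_0(\Omega)$, we can take for $\varphi_n$ the real parts of a sequence in $C_c^\infty(\Omega)$ that converges to $|f|$ in $W^{1,2}_0(\Omega)$.
\end{proof}

\section{Proofs of main results}\label{secproofs}

\subsection{Proof of Proposition \ref{scalar}}

Let $g\geq0$ be a square integrable Borel function that vanishes outside $\Omega$. By Theorem \ref{FK}, for a.e.\ $x\in\Omega$ and all integers $n\geq0$,
$$
(H_M+n1_{M\setminus\Omega}+1)^{-1}g(x)=\IE^x\int_0^{\alpha_M}e^{-t}\exp\Big(-n\int_0^t1_{M\setminus\Omega}(\IX_s)\,ds\Big)g(\IX_t)\,dt .
$$
As $n\to\infty$, the left-hand side tends to $(\widetilde H_\Omega+1)^{-1}g$ in $L^2$, by Theorem \ref{penal}. On the right, the factor containing $n$ equals $1$ for $t<\beta_\Omega$ and tends to $0$ for $t>\beta_\Omega$. The integrand for $n=0$ is an integrable majorant for a.e.\ $x$, so the right-hand side tends to $\IE^x\int_0^{\gamma_\Omega}e^{-t}g(\IX_t)\,dt$. Subtracting the formula of Theorem \ref{FK} for $U=\Omega$ and $w=0$, we obtain
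\begin{align}\label{difference}
(\widetilde H_\Omega+1)^{-1}g(x)-(H_\Omega+1)^{-1}g(x)=\IE^x\int_{\alpha_\Omega}^{\gamma_\Omega}e^{-t}g(\IX_t)\,dt\quad\text{for a.e.\ }x\in\Omega .
\end{align}

If $\Omega$ is Kac regular, the right-hand side of (\ref{difference}) vanishes. Since such functions $g$ span $L^2(\Omega)$, it follows that $\widetilde H_\Omega=H_\Omega$, and the form domains agree.

Conversely, suppose that the form domains agree, so that the left-hand side of (\ref{difference}) vanishes. Choose $g$ strictly positive on $\Omega$. Then $g(\IX_t)>0$ for a.e.\ $t<\gamma_\Omega$, by the definition of $\beta_\Omega$. Hence $\rho(y):=\IP^y\{\alpha_\Omega<\gamma_\Omega\}$ vanishes for a.e.\ $y\in\Omega$. Now let $x\in\Omega$ be arbitrary and let $s>0$. On $\{s<\alpha_\Omega\}$, shifting the path by $s$ lowers both $\alpha_\Omega$ and $\gamma_\Omega$ by $s$. The Markov property at time $s$ therefore gives
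$$
\IP^x\{s<\alpha_\Omega<\gamma_\Omega\}=\IE^x\big[1_{\{s<\alpha_\Omega\}}\rho(\IX_s)\big]\leq\int_\Omega p(s,x,y)\rho(y)\,d\mu(y)=0 .
$$
Since $\alpha_\Omega>0$ for paths starting in $\Omega$, letting $s\to0$ shows that $\rho(x)=0$. \qed

\subsection{Proof of Theorem \ref{main} a)}

Let $f\in\widetilde\WW(\Omega)$. By Lemma \ref{key} a) and Proposition \ref{scalar},
$$
|f|\in\widetilde W^{1,2}_0(\Omega)=W^{1,2}_0(\Omega),
$$
so $f\in\WW(\Omega)$ by Lemma \ref{key} b). This proves (\ref{spaces}), that is, $\widetilde H_\Omega(\nabla,V)=H_\Omega(\nabla,V)$. As $n1_{M\setminus\Omega}$ is bounded, we have $H_M(\nabla,V+n1_{M\setminus\Omega})=H_M(\nabla,V)+n(1-P_\Omega)$. Thus (\ref{semigroups}) is Theorem \ref{penal} with $F(\lambda)=e^{-t\lambda}$. \qed

\subsection{Proof of Theorem \ref{main} b)}

Let $\Omega$ have a locally continuous boundary and let $f\in\widetilde W^{1,2}_0(\Omega)$. Put $u:=|f|$, which lies in $\widetilde W^{1,2}_0(\Omega)$ by Lemma \ref{key} a). In view of Proposition \ref{scalar}, it suffices to find functions $\varphi_n$ as in Lemma \ref{key} b).

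Property (\ref{chart}) passes to open subsets of $U$. It also holds near points of $M\setminus\partial\Omega$, with $h=0$ and a chart into the upper or the lower half-space. Hence $M$ has a locally finite cover by relatively compact smooth coordinate patches $U_j$, $j=1,2,\dots$, each of which satisfies (\ref{chart}) for some $\kappa_j$ and $h_j$. Let $\chi_j\in C_c^\infty(U_j)$ be a partition of unity.

Fix $j$. Locally bi-Lipschitz changes of variables preserve $W^{1,2}$, with equivalent norms, for functions supported in a fixed compact set \cite[Theorem 2.2.2]{ziemer}. So $v:=(\chi_ju)\circ\kappa_j^{-1}$ belongs to $W^{1,2}(\IR^m)$. Its support is a compact subset of
$$
\kappa_j(\overline\Omega\cap U_j)\subset\{y\in\kappa_j(U_j):y_m\geq h_j(y')\}.
$$
By (\ref{chart}), for small $s>0$ the translate $y\mapsto v(y',y_m-s)$ has compact support in $\kappa_j(\Omega\cap U_j)$. It converges to $v$ in $W^{1,2}(\IR^m)$ as $s\to0$. Pulling these translates back to $U_j$ and mollifying them in smooth coordinates, we find real-valued
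$$
\varphi_{j,n}\in C_c^\infty(\Omega\cap U_j)\quad\text{with}\quad\|\varphi_{j,n}-\chi_ju\|+\|d(\varphi_{j,n}-\chi_ju)\|\leq2^{-j-n}.
$$
The sum $\varphi_n:=\sum_j\varphi_{j,n}$ is locally finite, so it is smooth and its support lies in $\Omega$. Finally,
$$
\|\varphi_n-u\|+\|d\varphi_n-du\|\leq2^{-n},
$$
so Lemma \ref{key} b) applies and gives $f\in W^{1,2}_0(\Omega)$. \qed

\section{Appendix: Three classical facts}

None of the following results involves a vector bundle or any regularity of an open set. The first is the scalar estimate that underlies the definition of Schr\"odinger operators with Kato potentials. It follows from \cite[Theorem 3.1]{SV}; see \cite{guneysu} for the case of manifolds.

\begin{Theorem}\label{formbound}
For every $0\leq w\in\mathcal K(M)$ there is a $C\geq0$ such that
$$
\int w|u|^2\,d\mu\leq\tfrac12\|du\|^2+C\|u\|^2\quad\text{for all }u\in C_c^\infty(M).
$$
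\end{Theorem}

The second is the resolvent form of the Feynman-Kac formula for killed Brownian motion \cite[Sections 4.4 and 6.1]{FOT}. We used it only for $U=M$ and for $w=0$.

\begin{Theorem}\label{FK}
Let $U\subset M$ be open and let $w,g\geq0$ be Borel functions on $U$, with $w$ bounded and $g$ square integrable. Then for a.e.\ $x\in U$,
$$
(H_U+w+1)^{-1}g(x)=\IE^x\int_0^{\alpha_U}\exp\Big(-t-\int_0^tw(\IX_s)\,ds\Big)g(\IX_t)\,dt .
$$
\end{Theorem}

The third is a special case of B.~Simon's monotone convergence theorem for forms \cite{simon}. Its usual proof is short, and we include it.

\begin{Theorem}\label{penal}
Let $S\geq c$ be a self-adjoint operator in a Hilbert space, with closed form $q$. Let $P$ be an orthogonal projection such that $\mathscr D:=\dom(q)\cap\ran(P)$ is dense in $\ran(P)$, and let $\widetilde S$ be the self-adjoint operator in $\ran(P)$ defined by the closed form $q|_{\mathscr D}$. Then for every continuous function $F$ on $[c,\infty)$ that vanishes at infinity,
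$$
F\big(S+n(1-P)\big)\to F(\widetilde S)P\quad\text{strongly as }n\to\infty .
$$
\end{Theorem}

\begin{proof}
After adding a constant we may assume that $c=1$, so that $\dom(q)$ is a Hilbert space with scalar product $q$. Given a vector $g$, set $u_n:=(S+n(1-P))^{-1}g$ and $u:=\widetilde S^{-1}Pg$. Then
$$
q(u_n,u_n)+n\|(1-P)u_n\|^2=\langle g,u_n\rangle\leq\|g\|^2,\qquad q(u_n,v)=\langle g,v\rangle=q(u,v)\quad\text{for }v\in\mathscr D .
$$
By the first relation, $(u_n)$ is bounded in $\dom(q)$ and its weak accumulation points lie in $\mathscr D$. By the second, they all equal $u$. Hence $u_n\to u$ weakly in $\dom(q)$, and also in norm, because $\limsup_nq(u_n,u_n)\leq\langle g,u\rangle=q(u,u)$. This is the claim for $F(\lambda)=1/\lambda$. It extends to polynomials in $1/\lambda$ without constant term, and then to all $F$ by uniform approximation.
\end{proof}

\end{document}
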